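\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{itemsep=1pt,topsep=3pt,label=(\roman*)}

\DeclareMathOperator{\apex}{apex}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\val}{val}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Drop}{\mathrm{Drop}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of a Better-Than-2 Approximation\\ for Weighted Tree Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that Weighted Tree Augmentation can be approximated within $1.5+\eps$, and hence within the factor $1+\ln 2+\eps$ with which Traub and Zenklusen first went below~$2$. The main step is a direct proof of their decomposition theorem, obtained by singling out one edge on each path that has to be covered.
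\end{abstract}

\section{Introduction}

In the Weighted Tree Augmentation Problem (WTAP), we are given a tree $G=(V,E)$ and a set $L\subseteq\binom{V}{2}$ of \emph{links} with weights $w\colon L\to\mathbb{R}_{>0}$. We look for a lightest set of links whose addition makes $G$ $2$-edge-connected. This is the basic form of the question of how to protect a connected network against the failure of one edge.

WTAP is NP-hard~\cite{FJ81} and APX-hard~\cite{KKL04}. Frederickson and J\'aJ\'a~\cite{FJ81} gave a $2$-approximation in 1981, and several later methods reached the same factor~\cite{KT93,GGP94,Jai01}. Traub and Zenklusen were the first to improve on it. They obtained $1+\ln2+\eps$ with a relative greedy algorithm~\cite{TZ21} and then $1.5+\eps$ with local search~\cite{TZ22}; see also the journal version~\cite{TZ25}. Both algorithms repeatedly insert a \emph{thin} set of links, one whose tree paths pass through each vertex only a constant number of times. Both rest on two results that take up most of~\cite{TZ21}: a decomposition theorem, which shows that a useful thin set exists, and a dynamic program, which finds one.

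\subsection{Our results}

We give short proofs of these two results, and with them a complete proof of the following theorem that relies on no earlier work.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, WTAP has a deterministic polynomial-time $(1.5+\eps)$-approximation algorithm. In particular, it has a $(1+\ln2+\eps)$-approximation algorithm.
\end{theorem}

The main simplification is in the decomposition theorem. Its task is to split a solution into thin parts so that most of a given family of paths are each covered by a single part. The proof in~\cite{TZ21} selects a cover for every path, orders the links of this cover, and joins them into a directed path of a dependency graph. Thinness then comes out of a sequence of eight lemmas, which includes a case analysis of ancestry in this graph and an induction.

We instead identify one \emph{critical edge} on every path. Among the links covering this edge, we take one that reaches least far toward the root of $G$, and we make it the parent of all other links used for the path. A link that reaches even less far must miss the critical edge. This one fact bounds the thinness directly, with the same constant as in~\cite{TZ21}. No order on the covers and no induction is needed.

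We also shorten the dynamic program. At each vertex we record all chosen links through that vertex, and not only those leaving its subtree. Every constraint then involves just a vertex and its parent, so the standard recursion for labeling a tree applies.

The approximation factor and the overall plan are not new. Thin sets, the statement of the decomposition theorem, the preference for links that stay far from the root, the deletion of every $k$-th level of a dependency graph, and the use of dynamic programming all come from~\cite{TZ21}. Dependency graphs were introduced for WTAP by Cohen and Nutov~\cite{CN13}. Up to bookkeeping, the algorithm and its potential function are those of~\cite{TZ22}, where the potential is traced to~\cite{GORZ12}. We use local search because its analysis is as short as that of the relative greedy algorithm and needs neither an initial $2$-approximation nor a ratio optimization.

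\subsection{Further related work}

Before~\cite{TZ21}, factors below $2$ were known for special cases. Cohen and Nutov~\cite{CN13} treated trees of constant radius by adapting Zelikovsky's relative greedy method~\cite{Zel96}. Adjiashvili~\cite{Adj19} and Fiorini, Gro\ss, K\"onemann, and Sanit\`a~\cite{FGKS18} treated bounded weights. For unit weights, a long series of papers led to the factor $1.393$~\cite{CTZ21}, and a recent preprint of Kortsarz~\cite{Kor26} announces $4/3$.

Thin sets have since been used for weighted connectivity augmentation~\cite{TZ23} and for Steiner tree augmentation~\cite{RZZ23}. For WTAP itself, Cohen-Addad, Drygala, Klein, and Svensson~\cite{CDKS26} obtain a randomized $1.49$-approximation, and along the way a second proof of the factor $1.5+\eps$. That proof reduces solutions of a lifted linear program to structured ones and combines two rounding procedures, one of which uses an integrality theorem from~\cite{FGKS18}. We do not recover the factor $1.49$.

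\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:algo} presents the algorithm, states the two results it needs, and derives Theorem~\ref{thm:main} from them. These results are proved in Sections~\ref{sec:decomp} and~\ref{sec:dp}.

\section{Preliminaries}\label{sec:prelim}

For a link $\ell$, let $P_\ell$ and $V_\ell$ be the edge set and the vertex set of the path in $G$ between its endpoints. We say that $\ell$ \emph{covers} the edges in $P_\ell$ and \emph{passes through} the vertices in $V_\ell$. A tree edge is a bridge of $(V,E\cup F)$ exactly when no link of $F$ covers it, so the WTAP solutions are the link sets that cover all of $E$. We assume that a solution exists and that $n:=|E|\ge1$. Let $\OPT$ be an optimal solution. Since weights are positive, each of its links is the only one to cover some edge, and so $|\OPT|\le n$.

Root $G$ at an arbitrary vertex $r$. A vertex $x$ is \emph{above} $y$, and $y$ is \emph{below} $x$, if $x$ lies on the $r$-$y$ path. We add the word \emph{strictly} to exclude $x=y$. A vertex is above (below) an edge if it is above (below) both endpoints, and edges are compared with each other in the same way. The highest vertex of $V_\ell$ is denoted by $\apex(\ell)$. We often use the following fact: if $\ell$ passes through $v$, then $\apex(\ell)$ is above $v$, and $\ell$ covers the whole path from $\apex(\ell)$ to~$v$.

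A \emph{vertical path} leads from a vertex, its \emph{top}, to a vertex strictly below it. We identify it with its edge set. The apex splits $P_\ell$ into one or two vertical paths, the \emph{legs} of $\ell$. Legs of different links count as different, even if they have the same edges.

\section{Local search algorithm for WTAP}\label{sec:algo}

The algorithm maintains a set $M$ of legs whose union is $E$. The links with a leg in $M$ then form a solution, which we denote by $F(M)$. To decide when a leg can be given up, we make each leg responsible for only a part of its edges.

\begin{lemma}\label{lem:trim}
Let $M$ be a set of legs whose union is $E$, sorted by nondecreasing distance of their tops from $r$. For $q\in M$, let $Q_q$ consist of the edges of $q$ that lie in no earlier leg. Then the nonempty sets $Q_q$ are vertical paths, and they partition $E$.
\end{lemma}
\begin{proof}
They clearly partition $E$. If an earlier leg contains an edge $e$ of $q$, then its top is above the top of $q$, so it also contains all edges of $q$ above $e$. Hence $Q_q$ is a bottom segment of $q$.
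\end{proof}

To \emph{trim} $M$ means to compute these sets and delete every leg $q$ with $Q_q=\emptyset$. After trimming, we write $U:=\{Q_q\colon q\in M\}$. We split the weight of each link of $F(M)$ equally among its legs in $M$, and call the share of $q$ the \emph{price} $p(Q_q)$. Thus
\[
p(U)=w(F(M)).
\]
For $C\subseteq L$, let $\Drop_U(C)$ be the set of paths in $U$ all of whose edges are covered by $C$, and let
\[
\gain(C):=p(\Drop_U(C))-\tfrac32\,w(C).
\]
We search for a large gain among the following link sets, also called \emph{components}.

\begin{definition}[\cite{TZ21}]
A link set is \emph{$k$-thin} if at most $k$ of its links pass through any one vertex.
\end{definition}

The first result we need says that this search is efficient. It is proved in Section~\ref{sec:dp}.

\begin{lemma}\label{lem:dp}
Given an integer $k\ge1$ and a partition $U$ of $E$ into vertical paths with prices $p\colon U\to\mathbb{R}_{\ge0}$, a $k$-thin set $C\subseteq L$ of maximum gain can be computed in time $|V|^{O(k)}$.
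\end{lemma}

\begin{algorithm}[ht]
\KwIn{A WTAP instance $(G,L,w)$ and an integer $k\ge3$.}
\KwOut{A WTAP solution.}
\begin{enumerate}[label=\arabic*.,rightmargin=8mm]
\item For every edge, choose a lightest link covering it. Let $M$ be the set of legs of these links.
\item Repeat:
\begin{enumerate}[label=(\alph*)]
\item Trim $M$, and compute $U$ and $p$.
\item Compute a $k$-thin set $C\subseteq L$ of maximum gain.
\item If $\gain(C)\le w(F(M))/(kn)$, return $F(M)$.
\item Remove from $M$ every leg $q$ with $Q_q\in\Drop_U(C)$. Then add all legs of links in $C$.
\end{enumerate}
\end{enumerate}
\caption{Local search for WTAP, following~\cite{TZ22}}\label{algo}
\end{algorithm}

The second result ensures that Algorithm~\ref{algo} does not stop too early. It is proved in Section~\ref{sec:decomp}. For $k=\lceil1/\eps\rceil$, it gives the decomposition theorem of~\cite{TZ21} with unchanged constants.

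\begin{theorem}[decomposition theorem]\label{thm:decomp}
Let $k\ge1$ be an integer, let $F$ be a WTAP solution, and let $U$ be a family of edge-disjoint vertical paths with prices $p\colon U\to\mathbb{R}_{\ge0}$. Then there are a partition $\Cscr$ of $F$ into $k$-thin sets and a set $R\subseteq U$ such that
\begin{enumerate}
\item each path in $U\setminus R$ belongs to $\Drop_U(C)$ for some $C\in\Cscr$, and
\item $p(R)\le p(U)/k$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} now follows from the next statement with $k=\lceil3/\eps\rceil+2$, since $1.5<1+\ln2$.

\begin{theorem}
Algorithm~\ref{algo} runs in time $|V|^{O(k)}$ and returns a solution of weight at most $\bigl(\frac32+\frac{3}{k-2}\bigr)\,w(\OPT)$.
\end{theorem}
\begin{proof}
The union of $M$ is always $E$. Indeed, after trimming, every edge lies in some $Q_q$, and in step~(d) either $q$ stays in $M$ or $C$ covers $Q_q$. Hence $F(M)$ is always a solution.

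To bound the running time, let a link $\ell$ contribute $0$, $w(\ell)$, or $\frac32w(\ell)$ to a potential $\Phi$, according to whether it has zero, one, or two legs in $M$. Then
\[
w(\OPT)\le w(F(M))\le\Phi\le\tfrac32\,w(F(M)).
\]
Each link chosen in step~1 weighs at most $w(\OPT)$, so initially $\Phi\le\frac32n\cdot w(\OPT)$. Trimming does not increase $\Phi$. In step~(d), the contribution of a link $\ell$ falls by $w(\ell)$ if it loses its only leg in $M$, by $\frac12w(\ell)$ if it loses one of two, and by $\frac32w(\ell)$ if it loses both. In each case, this is at least the total price of the corresponding paths. Adding the legs of $C$ then raises $\Phi$ by at most $\frac32w(C)$. So step~(d) lowers $\Phi$ by at least
\[
\gain(C)>\frac{w(F(M))}{kn}\ge\frac{2}{3kn}\,\Phi .
\]
It is therefore executed at most $\frac32kn\ln(\frac32n)$ times, and Lemma~\ref{lem:dp} gives the running time.

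Finally, let $W=p(U)$ be the weight of the returned solution, where $U$ and $p$ are those of the last iteration. Apply Theorem~\ref{thm:decomp} to $\OPT$, $U$, and $p$. The partition $\Cscr$ has at most $|\OPT|\le n$ parts. Each of them has gain at most $W/(kn)$, because the algorithm stopped. Hence
\[
\Bigl(1-\frac1k\Bigr)W\ \le\ p(U\setminus R)\ \le\ \sum_{C\in\Cscr}p(\Drop_U(C))
\ =\ \sum_{C\in\Cscr}\Bigl(\tfrac32w(C)+\gain(C)\Bigr)\ \le\ \tfrac32\,w(\OPT)+\frac Wk .
\]
Thus $W\le\frac32\cdot\frac{k}{k-2}\,w(\OPT)$, as claimed.
\end{proof}

\section{Proving the decomposition theorem}\label{sec:decomp}

Fix $F$ and $U$ as in Theorem~\ref{thm:decomp}. We arrange the links of $F$ in a rooted forest, in such a way that each path of $U$ is covered by one link together with some of its children. We then show that subtrees of small height are thin, and cut the forest at every $k$-th level.

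\subsection{The dependency graph}

A link of $F$ is \emph{local} to a path $Q\in U$ if its apex is a vertex of $Q$ other than the top. In that case $Q$ contains the edge from the apex to its parent. So \emph{every link is local to at most one path of $U$}.

No link local to $Q$ covers the first edge of $Q$. We can therefore make the following choices, illustrated in Figure~\ref{fig:cover}.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item The \emph{critical edge} $e_Q$ is the lowest edge of $Q$ that is not covered by a link local to $Q$.
\item The \emph{head} $h_Q$ is a link of $F$ that covers $e_Q$ and, subject to this, has the lowest apex.
\end{itemize}
The head is not local to $Q$, so its apex is above the top of $Q$. Hence it covers $e_Q$ and all edges of $Q$ above $e_Q$. The edges of $Q$ below $e_Q$ are covered by local links. We let $F_Q$ consist of $h_Q$ and an inclusion-wise minimal set of links local to $Q$ that covers $Q\setminus P_{h_Q}$. Only the head covers $e_Q$, so $F_Q$ is an inclusion-wise minimal cover of $Q$.\footnote{The set $F_Q$ is one of the covers permitted in~\cite{TZ21}. There, they are described through the lowest vertex whose subtree contains a cover of the path. That vertex is $\apex(h_Q)$, and the critical edge is a witness for this.}

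\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.55,dot/.style={circle,fill,inner sep=1.4pt}]
\draw (0,0)--(2,0);
\draw[line width=2pt] (2,0)--(4,0) (5,0)--(8,0);
\draw[line width=2pt,red] (4,0)--(5,0);
\foreach \x in {0,...,8} {\node[dot] at (\x,0) {};}
\node[above=2pt] at (0,0) {$r$};
\node[above=2pt] at (2,0) {top of $Q$};
\node[above=2pt,red] at (4.5,0) {$e_Q$};
\draw[thick,blue] (1,-2)--(5,-2) (5,-1)--(7,-1) (6,-2)--(8,-2);
\node[dot,blue] at (1,-2) {};
\node[dot,blue] at (5,-1) {};
\node[dot,blue] at (6,-2) {};
\node[left=3pt,blue] at (1,-2) {$h_Q$};
\draw[thick,gray,dashed] (3,-1)--(4,-1) (0,-3)--(6,-3);
\node[dot,gray] at (3,-1) {};
\node[dot,gray] at (0,-3) {};
\end{tikzpicture}
\caption{A path $Q$, drawn in bold with the root to its left. Each bar shows the edges of the drawn path that one link of $F$ covers, with a dot at its apex. The solid bars form $F_Q$.}\label{fig:cover}
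\end{figure}

\begin{lemma}\label{lem:cover}
The following holds for every $Q\in U$.
\begin{enumerate}
\item\label{it:below} The apex of every link in $F_Q\setminus\{h_Q\}$ is a vertex of $Q$ below $e_Q$.
\item\label{it:two} At most two links of $F_Q$ pass through any vertex of $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
A link in $F_Q\setminus\{h_Q\}$ is local, so its apex lies on $Q$ and it does not cover $e_Q$. By minimality, it covers an edge of $Q$ below $e_Q$. Its apex is therefore below $e_Q$, which proves~\ref{it:below}.

The links of $F_Q$ through a given vertex of $Q$ meet $Q$ in subpaths containing that vertex. A subpath reaching highest and a subpath reaching lowest together contain all the others. So a third link would be redundant, which proves~\ref{it:two}.
\end{proof}

The \emph{dependency graph} has vertex set $F$ and, for each $Q\in U$, an arc from $h_Q$ to every other link of $F_Q$. A link has at most one incoming arc, since it is local to at most one path. By Lemma~\ref{lem:cover}\,\ref{it:below}, the apex moves strictly down along every arc, so there are no directed cycles. Hence the dependency graph is a forest of rooted trees, with arcs leading from parents to children.

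\subsection{Thin components and the dependency graph}

A \emph{subtree} of the dependency graph is a connected subgraph of it. Its \emph{height} is the largest number of arcs on one of its directed paths.

\begin{lemma}\label{lem:thin}
The links of a subtree of height at most $d$ form a $(d+1)$-thin set.
\end{lemma}
\begin{proof}
Fix $v\in V$, and let $S$ be the set of links of the subtree that pass through $v$. We may assume $S\ne\emptyset$. All links in $S$ have their apex on the $r$-$v$ path in $G$; choose $m_0\in S$ with the lowest apex. Follow parents from $m_0$ to the root of the subtree, obtaining links $m_0,m_1,\dots,m_s$ with $s\le d$, and put $a_i:=\apex(m_i)$. For $0\le i<s$, there is a path $Q_i\in U$ with head $m_{i+1}$ such that $m_i\in F_{Q_i}$. By Lemma~\ref{lem:cover}\,\ref{it:below}, the vertex $a_i$ lies on $Q_i$, and the $r$-$v$ path visits
\[
a_s,\ e_{Q_{s-1}},\ a_{s-1},\ \dots,\ a_1,\ e_{Q_0},\ a_0
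\]
in this order. We claim that for every $\ell\in S\setminus\{m_0\}$ there is an index $i<s$ with
\begin{equation}\label{eq:claim}
\ell\in F_{Q_i}\setminus\{m_i\}\qquad\text{and}\qquad a_i\in V_\ell .
\end{equation}
As $m_i$ also passes through $a_i$, Lemma~\ref{lem:cover}\,\ref{it:two} shows that each index serves at most one link $\ell$. So the claim gives $|S|\le s+1\le d+1$.

To prove the claim, recall that $\ell$ covers the path from $\apex(\ell)$ to $v$. If $\ell=m_{i+1}$ for some $i$, then~\eqref{eq:claim} holds for this $i$. Otherwise, $\ell$ is none of $m_0,\dots,m_s$. Its apex is strictly below $a_s$, because $\ell$ is a proper descendant of $m_s$ in the dependency graph, and it is above $a_0$ by the choice of $m_0$. Hence there is an $i<s$ such that $\apex(\ell)$ is strictly below $a_{i+1}$ and above $a_i$. In particular, $a_i\in V_\ell$.

Now $\ell$ has a strictly lower apex than the head $m_{i+1}$ of $Q_i$, so it does not cover the critical edge $e_{Q_i}$. This edge lies on the $r$-$v$ path, so $\apex(\ell)$ must be below it. Thus $\apex(\ell)$ lies between $e_{Q_i}$ and $a_i$, and $\ell$ is local to $Q_i$. Since $\ell$ has a parent, it belongs to $F_Q$ for a path $Q$ to which it is local. The only such path is $Q_i$, which proves~\eqref{eq:claim}.
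\end{proof}

\subsection{Proof of the decomposition theorem}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
The \emph{level} of a link is its distance from the root of its tree in the dependency graph. Sort the paths $Q\in U$ into $k$ classes according to the level of $h_Q$ modulo $k$. Let $R$ be a class of least total price, say the class of residue $j$. Then $p(R)\le p(U)/k$.

Delete all arcs that leave links of level $j$ modulo $k$, and let $\Cscr$ consist of the link sets of the resulting trees. These trees have height at most $k-1$, so every set in $\Cscr$ is $k$-thin by Lemma~\ref{lem:thin}. For $Q\in U\setminus R$, no arc leaving $h_Q$ was deleted. Hence the cover $F_Q$ of $Q$ lies in a single set of $\Cscr$.
\end{proof}

\section{Finding optimal thin components}\label{sec:dp}

It remains to compute a thin set of maximum gain. We express this as the problem of labeling the vertices of $G$, with constraints only between parents and children.

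\begin{proof}[Proof of Lemma~\ref{lem:dp}]
Prices are nonnegative, so it suffices to maximize $p(D)-\frac32w(C)$ over all pairs $(C,D)$ in which $C$ is $k$-thin and $D\subseteq\Drop_U(C)$.

For $v\ne r$, let $e_v$ be the edge from $v$ to its parent, and let $Q(v)$ be the path of $U$ containing $e_v$. A \emph{label} for a vertex $v$ is a pair $(S_v,x_v)$, where $S_v$ is a set of at most $k$ links passing through $v$, and $x_v\in\{0,1\}$. We require $x_r=0$. Labels for a vertex $v$ and a child $c$ of $v$ are \emph{compatible} if
\begin{enumerate}
\item\label{dp:links} every link covering $e_c$ is in both or in neither of $S_v$ and $S_c$;
\item\label{dp:bits} $x_v=x_c$ whenever $v\ne r$ and $Q(v)=Q(c)$; and
\item\label{dp:cover} if $x_c=1$, then some link of $S_c$ covers $e_c$.
\end{enumerate}
A pair $(C,D)$ as above gives a compatible labeling of the whole tree: let $S_v:=\{\ell\in C\colon v\in V_\ell\}$, and let $x_v=1$ exactly if $Q(v)\in D$. Conversely, every compatible labeling arises in this way. By~\ref{dp:links}, a link $\ell$ belongs to $S_v$ for all $v\in V_\ell$ or for none, and the links of the first kind form a $k$-thin set $C$. By~\ref{dp:bits}, the bits are constant along each path of $U$, which defines $D$. By~\ref{dp:cover}, we have $D\subseteq\Drop_U(C)$.

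We count each link at its apex and each path at its first edge. That is, the value $\val(v,\lambda)$ of a label $\lambda=(S_v,x_v)$ is $-\frac32w(\{\ell\in S_v\colon\apex(\ell)=v\})$, plus $x_v\cdot p(Q(v))$ if $v\ne r$ and $e_v$ is the first edge of $Q(v)$. The total value of a compatible labeling is then $p(D)-\frac32w(C)$.

Let $f(v,\lambda)$ be the largest total value of a compatible labeling of the vertices below $v$ in which $v$ has label $\lambda$, or $-\infty$ if there is none. With $\max\emptyset=-\infty$, we have
\[
f(v,\lambda)=\val(v,\lambda)+\sum_{c\text{ child of }v}\max\bigl\{f(c,\mu)\colon\mu\text{ is a label for $c$ compatible with }\lambda\bigr\}.
\]
Each vertex has at most $2(|L|+1)^k=|V|^{O(k)}$ labels. Evaluating the recursion from the leaves to the root, and tracing back from a best label for $r$, yields an optimal pair $(C,D)$ in time $|V|^{O(k)}$.
\end{proof}

\end{document}
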